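\documentclass[envcountsame,envcountsect]{svmult}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\smartqed

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\bar{\QQ}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title*{Curves and hypersurfaces over $\QQ$ with two bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{We prove that for every $g\geq 1$ there are infinitely many
geometrically distinct curves of genus $g$ over $\QQ$ with bad reduction at
only two primes. The same holds for smooth hypersurfaces of any degree
$d\geq 3$ and any positive dimension. In both settings we also construct
infinitely many examples over $\QQ$ with potentially good reduction at every
prime. The proofs use explicit families whose smoothness is controlled, in all
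characteristics, by a binomial with coprime coefficients.}

\section{Introduction}
\label{sec:intro}

A smooth projective curve of genus $g\geq 1$ over $\QQ$ has at least one prime
of bad reduction. This was conjectured by Shafarevich and proved by Fontaine
\cite{Fontaine} and Abrashkin \cite{Abrashkin}. By Faltings \cite{Faltings},
only finitely many curves of a given genus $g\geq 2$ have good reduction
outside a fixed finite set of primes. If we fix only the size of the set, we
arrive at the following question.
\begin{quote}
How few bad primes can the members of an infinite collection of curves of
genus $g$ over $\QQ$ have?
\end{quote}
Here curves should be counted up to isomorphism over $\Qb$, since twists give
trivial examples. Indeed, if $h$ is a product of distinct polynomials of the
form $x^{2^j}+1$, then $y^2=h(x)$ has good reduction outside $2$, and every
genus occurs.

The answer is not known even for $g=1$. The curves of Neumann and Setzer
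\cite{Setzer} have discriminant $u^2+64$, so one bad prime should suffice. Two
primes do suffice, by results on almost prime values of quadratic polynomials
(\cite{Iwaniec}, \cite{LemkeOliver}). Curves of genus $2$ with one odd bad prime
are studied in \cite{DabrowskiSadek}. For general $g$ one can sieve the
discriminant of a one-parameter family (\cite{HalberstamRichert}, Chapter~9),
which gives a bound that grows with $g$. We have not found a bound independent
of $g$ in the literature. Our first result says that the bound known for
elliptic curves holds in every genus.

\begin{theorem}\label{thm:introcurves}
Let $g\geq 1$.
\begin{enumerate}[(a)]
\item There are infinitely many curves of genus $g$ over $\QQ$, pairwise
  nonisomorphic over $\Qb$, with exactly two primes of bad reduction.
\item There are infinitely many curves of genus $g$ over $\QQ$, pairwise
  nonisomorphic over $\Qb$, with potentially good reduction at every prime.
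\end{enumerate}
\end{theorem}

The curves in (a) have conductor $p^{2g}q$, for primes $p$ and $q$, and their
Jacobians have geometric endomorphism ring $\ZZ$.

Much less is known in higher dimension, see \cite{BMP} for a survey. It is an
open question whether there is a hypersurface of degree $d\geq 3$ in
$\PP^n_\ZZ$, with $n\geq 2$, which is smooth over $\ZZ$. Chenevier
\cite{Chenevier} has recently shown that the Hasse--Weil conjecture excludes
this for $n\leq 554$. On the other hand, Rumely's theorem \cite{Rumely}
provides smooth hypersurfaces over the ring of integers of some number field,
with no control on their field of moduli. We show that the question has a
positive answer for all $n$ and $d$ if we invert two suitable primes. It also
has a positive answer if we keep the ground field $\QQ$ and ask for
potentially good reduction.

\begin{theorem}\label{thm:introhyp}
Let $n\geq 2$ and $d\geq 3$.
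\begin{enumerate}[(a)]
\item There are infinitely many smooth hypersurfaces of degree $d$ in
  $\PP^n_\QQ$, pairwise projectively inequivalent over $\Qb$, each of which
  has good reduction outside a set of two primes.
\item There are infinitely many smooth hypersurfaces of degree $d$ in
  $\PP^n_\QQ$, pairwise projectively inequivalent over $\Qb$, with potentially
  good reduction at every prime.
\end{enumerate}
\end{theorem}

More precise versions are Theorems \ref{thm:two} and \ref{thm:potgood}. We do
not decide whether two primes can be replaced by one, and the question over
$\ZZ$ itself remains open.

Both theorems come from families with parameters $a,b,c$ whose members are
smooth as soon as $c$ and
\begin{equation}\label{eq:delta}
  \delta(a,b,c):=Aa^\mu+Bb^\nu c
\end{equation}
are invertible. Here $A$ and $B$ are coprime integers, so that no prime is
forced to be bad. At a prime dividing only $c$, a tame extension of the ground
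field moves $c$ into $b^\nu$ and restores good reduction. To obtain two bad
primes we take $b=1$ and make both $c$ and $\delta$ prime. For fixed $a$ this
is a problem of twin prime type, but the average over $a$ can be handled by the
circle method.

The closest earlier work that we know concerns number fields. Bary-Soroker and
Schlank \cite{BarySorokerSchlank} specialize covers of the line with few branch
points at prime solutions of linear equations, and realize every symmetric
group with at most four ramified places. Applied to our families, this idea
leads to three bad primes. We save one prime by letting one term of
\eqref{eq:delta} be a perfect power.

\section{A family of hypersurfaces}
\label{sec:hyp}

In this section we introduce the family used for Theorem \ref{thm:introhyp}. We
give a criterion for smoothness which is valid in every characteristic, and
show that the family is not isotrivial.

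\subsection{Setup and notation}\label{sec:setup}

A hypersurface over a finite extension $K$ of $\QQ_\ell$ is said to have
{\em good reduction} if, after a linear change of coordinates, it is the generic
fiber of a smooth hypersurface over the valuation ring of $K$. It has
{\em potentially good reduction} if this holds over a finite extension of $K$.

We fix $n\geq 2$ and $d\geq 3$, and put $r:=1-d$ and $\epsilon:=(-1)^n$. Define
\[
  \mu:=\epsilon\sum_{i=0}^n r^i=\frac{(d-1)^{n+1}+\epsilon}{d},\qquad
  \nu:=\epsilon r^n=(d-1)^n,\qquad
  \kappa:=\epsilon\sum_{i=0}^n i\,r^i .
\]
These integers are positive, because the terms of each sum alternate in sign and
increase in absolute value. Moreover, $\mu\geq 3$. We set
\[
  A:=(d-1)^\kappa,\qquad B:=\mu^\mu,\qquad
  \eta:=-(-1)^\kappa(-\epsilon)^\mu\in\{\pm1\}.
\]
Since $\mu\equiv\epsilon\pmod{d-1}$, the integers $A$ and $B$ are coprime. We
define $\delta$ by \eqref{eq:delta}.

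For elements $a,b,c$ of a ring, with $c$ invertible, let
$X_{a,b,c}\subset\PP^n$ be the hypersurface defined by
\begin{equation}\label{eq:F}
  F_{a,b,c}:=a\,x_0^d+M_0+M_1+\dots+M_n,
\end{equation}
where
\[
  M_0:=\eta c^\epsilon x_0x_1^{d-1},\qquad
  M_i:=x_ix_{i+1}^{d-1}\quad(0<i<n),\qquad
  M_n:=b\,x_nx_0^{d-1}.
\]
Up to scaling, $a=0$ gives the Klein hypersurface, and $b=0$ gives Gabber's
example of a hypersurface which is smooth in the characteristics dividing $d$
(\cite{KatzSarnak}, \S~11.4).

Consider a point with $x_0=1$ and $b,x_1,\dots,x_n$ invertible. At this point we
have
\begin{equation}\label{eq:circuit}
  \prod_{i=0}^n M_i^{\,r^i}=(\eta\,b^\nu c)^\epsilon ,
\end{equation}
because for $j\geq 1$ the exponent of $x_j$ on the left is
$r^j+(d-1)r^{j-1}=0$. The monomials of \eqref{eq:F} form a circuit in the sense
of \cite{GKZ}, and $\delta$ is essentially the discriminant of this circuit
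(\cite{GKZ}, Chapter~9). That discriminant detects singular points in the
torus. We also have to exclude singular points on the coordinate hyperplanes,
in all characteristics.

\subsection{Singular members}

\begin{proposition}\label{prop:smooth}
Let $k$ be an algebraically closed field, and let $a,b\in k$ and
$c\in k^\times$.
\begin{enumerate}[(a)]
\item If $\delta(a,b,c)\neq 0$, then $X_{a,b,c}$ is smooth.
\item If $\delta(a,b,c)=0$ and $ABab\neq 0$ in $k$, then the singular scheme of
  $X_{a,b,c}$ is a single reduced point.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F=F_{a,b,c}$. Put $c_0:=\eta c^\epsilon$, and $c_i:=1$ for $i>0$. The
partial derivatives of $F$ are
\begin{align}
  \partial_0F&=d\,a\,x_0^{d-1}+c_0x_1^{d-1}+(d-1)\,b\,x_nx_0^{d-2},
     \label{eq:d0}\\
  \partial_iF&=(d-1)\,c_{i-1}x_{i-1}x_i^{d-2}+x_{i+1}^{d-1}\qquad(0<i<n),
     \label{eq:di}\\
  \partial_nF&=(d-1)\,x_{n-1}x_n^{d-2}+b\,x_0^{d-1}.\label{eq:dn}
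\end{align}
Let $P=(x_0:\dots:x_n)$ be a singular point. For (a) we have to show that
$\delta=0$. Since $d\geq 3$, Equations \eqref{eq:d0} and \eqref{eq:di} show
that $x_i=0$ implies $x_{i+1}=0$, for $0\leq i<n$. In particular $x_0\neq 0$,
and we may assume that $x_0=1$.

\medskip\noindent
{\bf Case 1}: $d-1=0$ in $k$.\\
Then $A=0$ in $k$, and \eqref{eq:dn} gives $b=0$. Hence $\delta=0$.

\medskip\noindent
{\bf Case 2}: $d-1\neq 0$ in $k$, and some coordinate of $P$ vanishes.\\
Let $j\geq 1$ be minimal with $x_j=0$. If $j\geq 2$, then \eqref{eq:di} for
$i=j-1$ is nonzero at $P$. So $j=1$ and $P=(1:0:\dots:0)$. Now $F(P)=0$ gives
$a=0$, and \eqref{eq:dn} gives $b=0$. Again $\delta=0$.

\medskip\noindent
{\bf Case 3}: $d-1\neq 0$ in $k$, and no coordinate of $P$ vanishes.\\
By \eqref{eq:dn} we have $b\neq 0$. Note that
\begin{equation}\label{eq:logder}
  x_i\,\partial_iF=M_i-rM_{i-1}\qquad(1\leq i\leq n).
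\end{equation}
With $z:=M_0(P)$ we get $M_i(P)=r^iz$ for all $i$, and $F(P)=0$ becomes
$a=-\epsilon\mu z$. Substituting into \eqref{eq:circuit} and raising to the
power $\epsilon$ yields
\begin{equation}\label{eq:z}
  r^\kappa z^\mu=\eta\,b^\nu c .
\end{equation}
We multiply \eqref{eq:z} by $(-\epsilon\mu)^\mu$. By the choice of $\eta$, the
result is
\[
  (-1)^\kappa Aa^\mu=-(-1)^\kappa Bb^\nu c.
\]
This proves (a).

\medskip
Under the assumptions of (b), Cases 1 and 2 do not occur. The singular scheme is
therefore contained in the torus $x_0=1$, $x_1\cdots x_n\neq 0$. By Euler's
identity, it is defined there by $F$ and the functions \eqref{eq:logder}. As
$\mu\neq 0$ in $k$, an equivalent system of equations is
\[
  M_i=r^iz\quad(0\leq i\leq n),\qquad\text{where } z:=-\epsilon a/\mu\in k^\times.
\]
The equations for $i=n,n-1,\dots,1$ determine $x_n,x_{n-1},\dots,x_1$ in turn,
and define one reduced point. The assumption $\delta=0$ is equivalent to
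\eqref{eq:z}. Comparing \eqref{eq:z} with \eqref{eq:circuit}, we see that the
remaining equation $M_0=z$ holds at this point.
\qed
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $a,b,c$ be elements of a ring $R$ such that $c$ and $\delta(a,b,c)$ are
units. Then $X_{a,b,c}$ is smooth over $R$.
\end{corollary}

\subsection{Variation in moduli}

For an invertible element $t$ we write $F_t:=F_{1,1,1/t}$ and $X_t:=X_{1,1,1/t}$.

\begin{lemma}\label{lem:scaling}
Let $K$ be a field, $a,b,c\in K^\times$ and $t:=a^\mu/(b^\nu c)$. Then
$X_{a,b,c}$ and $X_t$ are projectively equivalent over $K$.
\end{lemma}

\begin{proof}
Solving for $\lambda_n,\dots,\lambda_1\in K^\times$ in turn, we find
$\lambda=(1,\lambda_1,\dots,\lambda_n)$ with $M_i(\lambda)=a$ for
$1\leq i\leq n$. By \eqref{eq:circuit} we have
$M_0(\lambda)\,a^{\epsilon\mu-1}=(\eta b^\nu c)^\epsilon$, that is,
$M_0(\lambda)=a\eta t^{-\epsilon}$. Hence
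$F_{a,b,c}(x_0,\lambda_1x_1,\dots,\lambda_nx_n)=aF_t$.
\qed
\end{proof}

\begin{proposition}\label{prop:moduli}
A projective equivalence class of hypersurfaces over $\Qb$ contains $X_t$ for at
most finitely many $t\in\Qb^\times$.
\end{proposition}

\begin{proof}
Put $t_0:=-B/A$ and $F:=F_{t_0}$. By Proposition \ref{prop:smooth}, $X_t$ is
smooth for $t\neq t_0$, and the partial derivatives of $F$ cut out a reduced
point $P$.

Assume that infinitely many $F_t$ lie in one orbit $O$ of ${\rm GL}_{n+1}$. Then
$O$ consists of smooth forms, and its closure contains every $F_t$. So $F$ lies
in the boundary of $O$, and its orbit has smaller dimension than $O$. It follows
that the stabilizer of $F$ has positive dimension. A nonzero element of its Lie
algebra gives a relation $\sum_i L_i\,\partial_iF=0$, with linear forms $L_i$
which are not all zero.

The partial derivatives all have degree $d-1$ and generate an ideal of height
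$n$. After applying a general invertible constant matrix to them, we obtain
generators $G_0,\dots,G_n$ such that $G_1,\dots,G_n$ is a regular sequence. The
relation becomes a nontrivial relation $\sum_i L_i'G_i=0$ with linear
coefficients. The syzygies of $G_1,\dots,G_n$ are generated by the Koszul
relations, whose coefficients have degree $d-1\geq 2$. Therefore $L_0'\neq 0$.

The complete intersection ideal $I:=(G_1,\dots,G_n)$ is saturated, and the
saturation of $I+(G_0)$ is the ideal $I_P$ of $P$. Hence $L_0'G_0\in I$ implies
$L_0'I_P\subset I$. So $I$ contains $n$ linearly independent quadrics divisible
by $L_0'$. This forces $d=3$ and $I\subset(L_0')$, which is impossible because
$I$ has height $n\geq 2$.
\qed
\end{proof}

\section{A family of hyperelliptic curves}
\label{sec:curves}

For curves, the role of \eqref{eq:F} is played by a trinomial. We use the same
letters as in \S~\ref{sec:setup} for the corresponding constants, so that the
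two cases can be treated together in \S~\ref{sec:main}.

\subsection{Good and potentially good reduction}\label{sec:curvesetup}

Fix $g\geq 1$, and put
\[
  \mu:=2g+1,\qquad \nu:=2g,\qquad A:=(8g)^{2g},\qquad B:=\mu^\mu .
\]
Again $A$ and $B$ are coprime, and we define $\delta$ by \eqref{eq:delta}. The
polynomial
\[
  h(x):=4c\,x^{2g+1}+4a\,x+b
\]
satisfies
\begin{equation}\label{eq:disc}
  {\rm disc}\big(h/4c\big)=\pm\,4^{-\nu}c^{-\mu}\,\delta(a,b,c),
\end{equation}
by the classical formula for the discriminant of a trinomial. For $c\delta\neq 0$
we let $Y_{a,b,c}$ be the smooth projective curve of genus $g$ with equation
$y^2=h(x)$. If $ab\neq 0$, the substitution $x\mapsto bx/a$ shows that
\begin{equation}\label{eq:Yt}
  Y_{a,b,c}\cong Y_t:=Y_{1,1,1/t}\quad\text{over $\Qb$},\qquad
  \text{where } t:=a^\mu/(b^\nu c).
\end{equation}

\begin{lemma}\label{lem:curvered}
Let $a,b,c$ be nonzero integers with $\delta(a,b,c)\neq 0$. Assume that $c$ is
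odd and $b\equiv 1\pmod 4$. Let $Y:=Y_{a,b,c}$, and let $\ell$ be a prime.
\begin{enumerate}[(a)]
\item If $\ell\nmid c\delta$, then $Y$ has good reduction at $\ell$.
\item If $\ell\mid c$ and $\ell\nmid 2ga$, then $Y$ has good reduction over the
  tame extension $\QQ_\ell(c^{1/4g})$.
\item If $a=b$, $\ell\mid b$ and $\ell\nmid\mu c$, then $Y$ has good reduction
  over the tame extension $\QQ_\ell(b^{1/2\mu})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $\ell$, Statement (a) follows from \eqref{eq:disc}. For $\ell=2$ we
substitute $y=2y_1+1$ and obtain
\[
  y_1^2+y_1=c\,x^{2g+1}+a\,x+b',\qquad b':=(b-1)/4 .
\]
In the coordinates $\xi=1/x$ and $w=y_1/x^{g+1}$ this equation reads
\[
  w^2+\xi^{g+1}w=c\,\xi+a\,\xi^{2g+1}+b'\xi^{2g+2}.
\]
Modulo $2$, the first chart is smooth, and the second is smooth along $\xi=0$
because $c$ is odd.

For (b), let $\pi^{4g}=c$ and put $x=\pi^{-2}x_1$, $y=2\pi^{-1}y_1$. We get
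\begin{equation}\label{eq:model}
  y_1^2=x_1^{2g+1}+a\,x_1+b\pi^2/4 .
\end{equation}
The right hand side reduces to the separable polynomial $x_1(x_1^{2g}+a)$.

For (c), let $\pi^{2\mu}=b$ and put $x=\pi^2x_1$, $y=\pi^\mu y_1$. We get
$y_1^2=4c\,x_1^\mu+4\pi^2x_1+1$. Since $\ell$ is odd and prime to $\mu c$, the
right hand side again has separable reduction of degree $2g+1$.
\qed
\end{proof}

\subsection{The conductor and the Jacobian}

\begin{proposition}\label{prop:conductor}
Let $a\geq 1$, and let $p$ be a prime such that $q:=Aa^\mu+Bp$ is prime. Let
$Y:=Y_{a,1,p}$, that is,
\[
  Y:\; y^2+y=p\,x^{2g+1}+a\,x,
\]
and let $J$ be the Jacobian of $Y$.
\begin{enumerate}[(a)]
\item The primes of bad reduction of $Y$ are $p$ and $q$, and the conductor of
  $Y$ is $p^{2g}q$.
\item The prime $q$ is the only prime at which $J$ does not have potentially
  good reduction.
\item The endomorphism ring of $J$ over $\Qb$ is $\ZZ$.
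\end{enumerate}
\end{proposition}

\begin{proof}
The prime $q$ is larger than each of $A$, $B$, $a$ and $p$. It follows that
$p\nmid Aa$. In particular, $p$ is odd. By Lemma \ref{lem:curvered}(a), $Y$ has
good reduction outside $\{p,q\}$.

At $p$ we use the smooth model \eqref{eq:model}, with $\pi^{4g}=p$. The inertia
group acts on the Tate module of $J$ through its tame quotient of order $4g$,
and this action is induced by the action on the special fiber of
\eqref{eq:model} (\cite{SerreTate}, \S~2). The element $\pi\mapsto-\pi$ fixes
$x_1=\pi^2x$ and changes the sign of $y_1=\pi y/2$. It induces the hyperelliptic
involution, and so it acts on the Tate module as $-1$. There are no nonzero
inertia invariants, and the conductor exponent at $p$ is $2g$.

Modulo $q$, the polynomial $h=4px^\mu+4ax+1$ has a multiple root, by
\eqref{eq:disc}. Since $\mu h-xh'=4\nu ax+\mu$, this root is unique and nonzero.
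The second derivative $h''=4p\mu\nu x^{\mu-2}$ does not vanish there. Hence $Y$
reduces to an irreducible curve with exactly one node. So $J$ has semistable
reduction of toric rank $1$ at $q$ (\cite{BLR}, Chapter~9), and the conductor
exponent at $q$ is $1$. This proves (a) and (b).

For $g=1$, Statement (c) follows from (b). Assume that $g\geq 2$, and let $G$ be
the Galois group of $h$. The $2$-adic Newton polygon of $h$ is a single segment
of slope $2/\mu$, and $\mu$ is odd. So $G$ is transitive. The $p$-adic Newton
polygon shows that $h$ is, over $\QQ_p$, the product of a linear factor and an
irreducible factor of degree $2g$. So $G$ is doubly transitive. By
\eqref{eq:disc}, $q$ divides the discriminant exactly once, so inertia at $q$
gives a transposition in $G$. We conclude that $G=S_{2g+1}$. By a theorem of
Zarhin \cite{Zarhin}, the Jacobian of $y^2=h(x)$ in characteristic zero has
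geometric endomorphism ring $\ZZ$ whenever $\deg h\geq 5$ and $h$ has the full
symmetric group as Galois group.
\qed
\end{proof}

\section{Prime values}
\label{sec:primes}

We now show that the hypothesis of Proposition \ref{prop:conductor}, and its
analogue for hypersurfaces, can be satisfied. Equations in two primes and one
polynomial value are a classical application of the circle method, see e.g.\
\cite{Perelli}. We include a proof of the version with coefficients that we
need.

Write $e(\theta):=\exp(2\pi i\theta)$, and let $\|\theta\|$ be the distance from
$\theta$ to the nearest integer. Let $c_s(j)$ be the Ramanujan sum, that is, the
sum of $e(jh/s)$ over $h\in(\ZZ/s\ZZ)^\times$. We put
\[
  S(\theta;U):=\sum_{\ell\leq U,\ \ell\text{ prime}}(\log\ell)\,e(\ell\theta),
  \qquad I(\theta;U):=\sum_{1\leq j\leq U}e(j\theta).
\]
We use two standard estimates.
\begin{enumerate}[(i)]
\item {\em Weyl's inequality}, in the form of \cite{GreenTao}, \S~4. For every
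  $k\geq 1$ there is a constant $C_k>0$ with the following property. If
  $0<\gamma<1/2$ and $|\sum_{a=1}^N e(\theta a^k)|\geq\gamma N$, then
  $\|s\theta\|\leq\gamma^{-C_k}N^{-k}$ for some integer $s$ with
  $1\leq s\leq\gamma^{-C_k}$.
\item {\em The Siegel--Walfisz theorem}, combined with partial summation
  (\cite{Vaughan}, \S~3.1). Fix $C,D>0$. For $s\leq(\log U)^C$, $j\in\ZZ$ and
  $|\beta|\ll(\log U)^C/U$ we have
  \[
    S(j/s+\beta;U)=\frac{c_s(j)}{\varphi(s)}\,I(\beta;U)
       +O\big(U(\log U)^{-D}\big).
  \]
\end{enumerate}

\begin{proposition}\label{prop:circle}
Let $A,B,k$ be positive integers with $\gcd(A,B)=1$. Let $R(N)$ be the sum of
$\log p\cdot\log q$ over all pairs $(a,p)$ such that $1\leq a\leq N$, $p\leq N^k$
is prime and $q:=Aa^k+Bp$ is prime. As the integer $N$ tends to infinity, we have
\[
  R(N)\sim\frac{A}{\varphi(A)}\,N^{k+1}.
\]
\end{proposition}

\begin{proof}
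Put $H:=N^k$, $U:=(A+B)H$, $\LL:=\log H$ and
$T(\theta):=\sum_{a=1}^Ne(Aa^k\theta)$. Then
\begin{equation}\label{eq:R}
  R(N)=\int_0^1 S(B\theta;H)\,T(\theta)\,S(-\theta;U)\,{\rm d}\theta .
\end{equation}
Let $C:=2C_k+1$ and $Q:=\LL^C$. The major arcs are the intervals
$|\theta-h/s|\leq Q/H$ modulo $1$, for $s\leq Q$ and $h\in(\ZZ/s\ZZ)^\times$. For
large $N$ they are disjoint, and their total measure is at most $2Q^3/H$.

\medskip\noindent
{\bf Step 1}: The minor arcs.\\
Suppose that $|T(\theta)|\geq N\LL^{-2}$. By (i) we have
$\|sA\theta\|\leq\LL^{2C_k}/H$ for some $s\leq\LL^{2C_k}$. For large $N$ this
puts $\theta$ on a major arc. So $|T(\theta)|\leq N\LL^{-2}$ on the complement of
the major arcs. By Parseval's identity, each of the other two factors in
\eqref{eq:R} has square integral $O(H\LL)$. By the Cauchy--Schwarz inequality,
the complement contributes $O(NH/\LL)$.

\medskip\noindent
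{\bf Step 2}: The major arcs.\\
Let $\theta=h/s+\beta$ with $|\beta|\leq Q/H$. Partial summation gives
\[
  T(\theta)=\frac1s\sum_{y\bmod s}e(hAy^k/s)\cdot T(\beta)+O(Q^2).
\]
We apply (ii), with $D=3C+1$, to the other two factors. After integration, the
error terms contribute $O(NH/\LL+HQ^5)$. Since $h$ is prime to $s$, we have
$c_s(-h)=c_s(1)$ and $c_s(Bh)=c_s(B)$. Together with Step 1, this shows that
\begin{equation}\label{eq:major}
  R(N)=\sum_{s\leq Q}\alpha(s)\cdot
     \int_{|\beta|\leq Q/H}I(B\beta;H)\,T(\beta)\,I(-\beta;U)\,{\rm d}\beta
     +o(NH),
\end{equation}
where
\[
  \alpha(s):=\frac{c_s(1)\,c_s(B)}{s\,\varphi(s)^2}\sum_{y\bmod s}c_s(Ay^k).
\]

\medskip\noindent
{\bf Step 3}: The main term.\\
If the integral in \eqref{eq:major} is extended to $|\beta|\leq 1/2$, it counts
the pairs of positive integers $j\leq H$, $a\leq N$ with $Bj+Aa^k\leq U$. Its
value is then $NH$. We have $|T(\beta)|\leq N$ and $|I(-\beta;U)|\ll 1/|\beta|$,
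and the square integral of $I(B\beta;H)$ is $H$. So the extension changes the
integral by $O(NHQ^{-1/2})$.

The function $\alpha$ is multiplicative. It is supported on squarefree integers,
because $c_s(1)$ is the M\"obius function. Let $\ell$ be a prime. If
$\ell\nmid A$, then $\sum_y c_\ell(Ay^k)=(\ell-1)-(\ell-1)=0$, so
$\alpha(\ell)=0$. If $\ell\mid A$, then $\ell\nmid B$ and
$\alpha(\ell)=1/(\ell-1)$. For $Q\geq A$ the sum in \eqref{eq:major} is therefore
equal to $\prod_{\ell\mid A}\ell/(\ell-1)=A/\varphi(A)$.
\qed
\end{proof}

\begin{corollary}\label{cor:primes}
There are infinitely many primes $p$ such that $Aa^k+Bp$ is prime for some
$a\geq 1$.
\end{corollary}

\begin{proof}
A fixed prime $p$ contributes only $O(N\log N)$ to $R(N)$.
\qed
\end{proof}

\section{Varieties over $\QQ$ with few bad primes}
\label{sec:main}

We can now prove the theorems from the introduction. The constants
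$A,B,\mu,\nu$ are those of \S~\ref{sec:curvesetup} in statements about curves,
and those of \S~\ref{sec:setup} in statements about hypersurfaces.

\subsection{Two bad primes}

\begin{theorem}\label{thm:two}
Let $\Sigma$ be the set of pairs $(a,p)$ such that $a\geq 1$ and both $p$ and
$q:=Aa^\mu+Bp$ are prime.
\begin{enumerate}[(a)]
\item For $(a,p)\in\Sigma$, the curve $Y_{a,1,p}$ has bad reduction exactly at
  $p$ and $q$, and its conductor is $p^{2g}q$. The Jacobians of these curves have
  geometric endomorphism ring $\ZZ$, and they lie in infinitely many isogeny
  classes over $\Qb$.
\item For $(a,p)\in\Sigma$, the hypersurface $X_{a,1,p}$ is smooth over
  $\ZZ[1/pq]$. It acquires good reduction over a tame extension of $\QQ_p$, and
  its reduction modulo $q$ has exactly one singular point, an ordinary double
  point. These hypersurfaces lie in infinitely many projective equivalence
  classes over $\Qb$.
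\end{enumerate}
Both statements remain true if we require $p$ and $q$ to exceed a given bound.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:primes}, the prime $p$ is unbounded on $\Sigma$. So is $q$,
since $q>p$. Statement (a) now follows from Proposition \ref{prop:conductor},
because the set of primes of potentially good reduction of an abelian variety
over $\QQ$ depends only on its isogeny class over $\Qb$.

For (b), note that $\delta(a,1,p)=q$. So $X_{a,1,p}$ is smooth over $\ZZ[1/pq]$,
by Corollary \ref{cor:smooth}. The prime $q$ is odd and does not divide $ABap$.
By Proposition \ref{prop:smooth}(b), the singular scheme of the reduction modulo
$q$ is a reduced point, and hence an ordinary double point. Let $b:=p^{1/\nu}$.
Over $\QQ_p(b)$, Lemma \ref{lem:scaling} identifies $X_{a,1,p}$ with $X_{a,b,1}$.
The latter has good reduction, because $\delta(a,b,1)=q$ is a unit. The extension
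is tame, since $p\nmid A$ implies $p\nmid\nu$.

Finally, $p\nmid a$, so the parameter $t=a^\mu/p$ takes infinitely many values.
The last claim of (b) follows from Lemma \ref{lem:scaling} and Proposition
\ref{prop:moduli}.
\qed
\end{proof}

\subsection{Potentially good reduction everywhere}

\begin{theorem}\label{thm:potgood}
Let $(u,v)$ run over the integer solutions of $Au+Bv=1$. In the case of curves,
assume also that $u\equiv 1\pmod 4$. Then the curves $Y_{u,u,v}$ and the
hypersurfaces $X_{u/v}$ have the following properties.
\begin{enumerate}[(a)]
\item They have good reduction at every prime $\ell\nmid uv$.
\item For $\ell\mid uv$ they acquire good reduction over a tame extension of
  $\QQ_\ell$.
\item They lie in infinitely many isomorphism classes (resp.\ projective
  equivalence classes) over $\Qb$.
\end{enumerate}
\end{theorem}

\begin{proof}
The possible values of $u$ form a residue class modulo $B$. In the case of curves
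$B$ is odd, so the congruence modulo $4$ leaves infinitely many solutions. Since
$A,B>1$, the integers $u$ and $v$ are nonzero. Different solutions give different
values of $t:=u/v$. Moreover, $\ell\mid u$ implies $\ell\nmid Bv$, and
$\ell\mid v$ implies $\ell\nmid Au$.

We first consider $X_t$. By Lemma \ref{lem:scaling} it is equivalent to
$X_{a,b,c}$ for each of the following triples, over any field that contains the
triple.
\[
\begin{array}{c|c|c}
  & (a,b,c) & \;\delta(a,b,c)\;\\ \hline
  \;\ell\nmid uv\; & (1,\,1,\,v/u) & 1/u\\
  \ell\mid u & (u^{1/\mu},\,1,\,v) & 1\\
  \ell\mid v & \;(1,\,v^{1/\nu},\,1/u)\; & 1/u
\end{array}
\]
In each row $a$ and $b$ are integral at $\ell$, while $c$ and $\delta$ are units.
So Corollary \ref{cor:smooth} applies. In the second row $\ell\nmid\mu$, and in
the third row $\ell\nmid\nu$. This proves (a) and (b). Statement (c) follows from
Proposition \ref{prop:moduli}.

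Now consider $Y_{u,u,v}$. Here $v$ is odd because $A$ is even, and
$\delta(u,u,v)=u^\nu$. Statements (a) and (b) follow from Lemma
\ref{lem:curvered}. The family $Y_t$ from \eqref{eq:Yt} defines a morphism from
$\PP^1\setminus\{0,-B/A,\infty\}$ to the coarse moduli space of curves of genus
$g$ (the $j$-line if $g=1$). By Theorem \ref{thm:two}(a) this morphism is not
constant. Its fibers are therefore finite, and (c) follows.
\qed
\end{proof}

\subsection{Examples and an open problem}

\begin{example}
For $g=2$ we have $A=65536$ and $B=3125$. The number $A+17B=118661$ is prime.
Hence the curve
\[
  y^2+y=17x^5+x
\]
has two bad primes, and its conductor is $17^4\cdot 118661$.
\end{example}

\begin{example}
For plane quartics we have $\mu=7$, $\nu=9$, $\kappa=15$ and $\eta=-1$. The family
is
\[
  a\,x_0^4-c\,x_0x_1^3+x_1x_2^3+b\,x_2x_0^3=0,\qquad
  \delta=3^{15}a^7+7^7b^9c .
\]
A solution of $3^{15}u+7^7v=1$ is $u=-276011$, $v=4809046$. By Theorem
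\ref{thm:potgood}, the curve
\[
  276011\,(x_0^4+x_1x_2^3+x_2x_0^3)+4809046\,x_0x_1^3=0
\]
has potentially good reduction, as a plane quartic, at every prime.
\end{example}

In our families a single bad prime is obtained by taking $c=1$ and making
$Aa^\mu+Bb^\nu$ prime, with $b\equiv 1\pmod 4$ in the case of curves. This
polynomial has no linear variable, so the method of \S~\ref{sec:primes} does not
apply. By Theorem \ref{thm:introcurves} and the theorem of Fontaine and
Abrashkin, the answer to the question from the introduction is either one or two
in every genus. What remains is the following.

\begin{problem}
Given $g\geq 1$, decide whether there are infinitely many curves of genus $g$
over $\QQ$, pairwise nonisomorphic over $\Qb$, with exactly one prime of bad
reduction.
\end{problem}

\end{document}
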